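\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\Min}{\mathrm{M}}
\newcommand{\PSH}{\mathrm{PSH}^0}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\hPsi}{\widehat{\Psi}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Local functionals on plurisubharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

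\begin{abstract}
We show that the products of Bedford and Taylor exhaust the continuous local functionals on continuous plurisubharmonic functions. Up to a term without second derivatives, every such functional is a combination of the powers of $dd^cu$ and their products with $\partial u$, $\bar\partial u$, and $\partial u\wedge\bar\partial u$. Neither invariance nor polynomiality is assumed. We deduce a classification of the biholomorphically invariant local functionals and axiomatic characterizations of the complex Monge--Amp\`ere operator. We also characterize the real, complex, quaternionic, and octonionic Hessian measures, and classify the invariant local functionals on $k$-convex functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal F$ be a family of continuous functions on $\R^d$, equipped with the topology of locally uniform convergence, and let $\M(\R^d)$ be the space of complex Radon measures with the weak* topology. A map $\Psi:\mathcal F\to\M(\R^d)$ is a \emph{local functional} if the measures $\Psi(u)$ and $\Psi(v)$ agree on every open set on which $u$ and $v$ agree. Each of the classical nonlinear potential theories is built on a continuous local functional. These are the Monge--Amp\`ere measures of convex, plurisubharmonic \cite{BT76,BT82}, and quaternionic or octonionic plurisubharmonic functions \cite{Al03,Al08}, and the real and complex Hessian measures \cite{TW97,TW99,Bl05}. It is natural to ask whether there are others.

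For convex functions, this question belongs to valuation theory, with Schneider's characterization of curvature measures \cite{Sch78} as a model (see \cite{SW26} for recent work on convex bodies). Knoerr \cite{Kn24} classified the continuous local functionals on convex functions that are invariant under translations and under the addition of affine functions. In \cite{Kn25} he proved that continuous local functionals on convex functions are valuations and studied the \emph{polynomial} ones, for which $\Psi(u+\ell)$ is a polynomial of bounded degree in the affine function $\ell$. The translation invariant polynomial local functionals are the combinations of minors of $D^2u$ whose coefficients are arbitrary polynomials in $u$ and $du$. Integral representations without translation invariance are given in \cite{Kn26}. Complex and quaternionic Monge--Amp\`ere operators have served as a source of valuations since the work of Alesker (see \cite{Al19}), but we are not aware of a classification on their natural domains.

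In this article we obtain such a classification for the space $\PSH(\C^n)$ of continuous plurisubharmonic functions. We normalize $dd^c=i\partial\bar\partial$, so that $du\wedge d^cu=i\partial u\wedge\bar\partial u$, and we write $dz$ for the Lebesgue measure. By the theory of Bedford and Taylor, the currents
\begin{equation}\label{eq:BT}
\mathcal B^{ab}_k(u)=(\partial u)^a\wedge(\bar\partial u)^b\wedge(dd^cu)^k,\qquad a,b\in\{0,1\},
\end{equation}
have measure coefficients and depend locally and continuously on $u\in\PSH(\C^n)$. Our main result says that there is nothing else of second order.

\begin{maintheorem}\label{thm:A}
Let $\Psi:\PSH(\C^n)\to\M(\C^n)$ be a continuous local functional. There exist a unique Radon measure $F$ on the space of $1$-jets $(z,t,p)$, and unique forms $T^{ab}_k$ on $\C^n$ of bidegree $(n-k-a,n-k-b)$ whose coefficients are Radon measures in $(z,t)\in\C^n\times\R$, such that
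\begin{equation}\label{eq:main}
\Psi(u)=F(z,u,du)\,dz+\sum_{k=1}^n\ \sum_{a,b\in\{0,1\}}T^{ab}_k(z,u)\wedge\mathcal B^{ab}_k(u)
\end{equation}
for all smooth $u\in\PSH(\C^n)$. These data determine $\Psi$.

Conversely, suppose that $F$ and the $T^{ab}_k$ are continuous and that $F=O(1+|p|^2)$ locally uniformly in $(z,t)$. Then Eq.~\eqref{eq:main} defines a continuous local functional on $\PSH(\C^n)$.
\end{maintheorem}

For continuous coefficients, Eq.~\eqref{eq:main} has its usual meaning. In general it is an identity for the family $\Psi(u+\ell)$, integrated over the affine functions $\ell$; see Definition~\ref{def:symbol}. Singular coefficients do occur, for example for $dd^c\max(u,0)\wedge(dd^cu)^{n-1}$.

Theorem~\ref{thm:A} contains two rigidity statements that fail for convex functions. A continuous local functional cannot involve the derivatives $u_{z_jz_k}$. Moreover, its second order part is \emph{automatically} a polynomial of degree at most two in $du$. In particular, the invariant functionals admit short lists. Here a group acts on local functionals by acting simultaneously on functions and on measures.

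\begin{maintheorem}\label{thm:B}
Let $\Psi$ be a continuous local functional on $\PSH(\C^n)$ that is invariant under translations and under the addition of constants. Then the forms $T^{ab}_k$ are constant, and $F=F(p)$ is a continuous function with
\[
F(p)=O(|p|^2\log^2|p|)\qquad\text{as }|p|\to\infty.
\]
In particular, the polynomial functionals among these, of all degrees together, form a finite dimensional space. Its $\mathrm U(n)$-invariant subspace has the basis
\[
(dd^cu)^k\wedge\beta^{n-k}\quad(0\le k\le n),\qquad du\wedge d^cu\wedge(dd^cu)^k\wedge\beta^{n-k-1}\quad(0\le k\le n-1),
\]
where $\beta=dd^c|z|^2$.
\end{maintheorem}

\begin{maintheorem}\label{thm:C}
A map $\Psi:\PSH(\C^n)\to\M(\C^n)$ is a continuous local functional invariant under the complex affine group if and only if
\begin{equation}\label{eq:natural}
\Psi(u)=dd^c(\chi\circ u)\wedge(dd^cu)^{n-1}+g(u)\,(dd^cu)^n,
\end{equation}
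where $\chi:\R\to\C$ is a linear combination of convex functions and $g:\R\to\C$ is continuous. Such a functional is invariant under the addition of affine functions if and only if it is a constant multiple of $(dd^cu)^n$.
\end{maintheorem}

The operators in Eq.~\eqref{eq:natural} commute with all biholomorphisms. They are therefore exactly the continuous local functionals that are defined naturally on all complex manifolds of dimension $n$. Corollary~\ref{cor:maximal} gives a second characterization of the Monge--Amp\`ere operator, which requires no invariance.

The last two results concern other potential theories. Let $N$ be a real homogeneous polynomial of degree $k\ge1$ on the space $\Sym_d$ of real symmetric $(d\times d)$-matrices. Assume that $N(I)>0$ and that $s\mapsto N(A+sI)$ has only real roots for every $A$. By G{\aa}rding's theorem \cite{Ga59}, the component $\Gamma$ of $\{N\neq0\}$ containing $I$ is a convex cone. We call $N$ a \emph{G{\aa}rding--Dirichlet polynomial} if $\Gamma$ contains all positive definite matrices, compare \cite{HL13}. Let $\SH_\Gamma$ be the space of continuous functions on $\R^d$ whose distributional Hessian takes values in $\overline\Gamma$.

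\begin{maintheorem}\label{thm:D}
Let $N$ be a G{\aa}rding--Dirichlet polynomial of degree $k$ with cone $\Gamma$.
\begin{enumerate}
\item The map $u\mapsto N(D^2u)\,dx$ extends from smooth functions to a continuous local functional $\Psi_N$ on $\SH_\Gamma$ if and only if $N$ is a linear combination of minors.
\item Assume that this is the case. Let $\Psi$ be a continuous local functional on $\SH_\Gamma$ that is invariant under translations and under the addition of affine functions. Then $\Psi=c\Psi_N+\sum_{j=0}^{k-1}\Psi_j$, where $c\in\C$ and $\Psi_j$ is a continuous local functional that is homogeneous of degree $j$.
\end{enumerate}
\end{maintheorem}

This applies to all operators mentioned in the first paragraph. Their existence is due to the authors cited there. Part (2) shows that each of them is, up to a factor, the only invariant operator of maximal degree on its domain.

For $k$-convex functions we also determine the lower degrees. Let $\sigma_k(A)$ be the $k$th elementary symmetric function of the eigenvalues of $A$, let $\Gamma_k$ be its cone, and let $\Min(d,j)$ be the span of the $j$-minors on $\Sym_d$.

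\begin{maintheorem}\label{thm:E}
Let $1\le k\le d$. The continuous local functionals on $\SH_{\Gamma_k}$ that are invariant under translations and under the addition of affine functions are precisely the extensions of $u\mapsto P(D^2u)\,dx$ with
\[
P\in\Min(d,0)\oplus\dots\oplus\Min(d,k-1)\oplus\C\,\sigma_k.
\]
\end{maintheorem}

For $k=d$ this recovers the classification in \cite{Kn24}. We leave two points open. We do not determine which singular measures occur as coefficients in Theorem~\ref{thm:A}. Also, a logarithmic gap remains between the sufficient growth condition on $F$ in Theorem~\ref{thm:A} and the necessary one in Theorem~\ref{thm:B}.

Our proofs use neither the valuation property nor the classification results for convex functions. They draw instead on ideas from the calculus of variations. Gluing arguments for local functionals are classical, see \cite{Alb93}, as is the link between weak continuity and minors \cite{BCO81}. The derivatives $u_{z_jz_k}$ are excluded by a failure of $L^1$ estimates of the type found by Ornstein \cite{Or62}. The use of homogeneous rank-one concave functions in Theorem~\ref{thm:D} is in the spirit of Kirchheim and Kristensen \cite{KK16}. The dependence on the gradient is controlled by a Liouville argument: concentrating $dd^cu$ on a lattice of very thin tubes shows that the coefficients are harmonic along complex lines of gradients, and also that they are bounded in the mean. Test functions of this kind are familiar from the homogenization of perforated domains \cite{CM82}.

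\subsection{Plan of the article}
Section~\ref{sec:prelim} fixes the setting and constructs the functionals that appear in our theorems. In Section~\ref{sec:symbol} we attach a symbol to every continuous local functional on $\SH_\Gamma$, for an arbitrary cone $\Gamma$. Section~\ref{sec:rigidity} establishes the two rigidity statements and proves Theorem~\ref{thm:A}. The remaining theorems are proved in Section~\ref{sec:classification}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Subharmonic functions for a cone}
Throughout, $\Gamma\subset\Sym_d$ is an open convex cone containing the positive definite matrices. Then $A+B\in\Gamma$ whenever $A\in\Gamma$ and $B\ge0$. A continuous function $u$ belongs to $\SH_\Gamma$ if $D^2(u*\rho)\in\overline\Gamma$ for all nonnegative $\rho\in C_c^\infty(\R^d)$. Thus $\SH_\Gamma$ is a closed convex cone in $C(\R^d)$. It is invariant under translations and contains the convex functions, and its smooth elements are dense. We obtain $\PSH(\C^n)$ by taking $d=2n$ and letting $\Gamma$ consist of the Hessians whose complex Hessian is positive definite.

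We write $\Psi(u;\phi)$ for the integral of $\phi\in C_c(\R^d)$ against $\Psi(u)$, and $|\mu|$ for the total variation of a measure $\mu$. As in \cite[Section~3]{Kn25}, the Banach--Steinhaus theorem has the following consequence.

\begin{lemma}\label{lem:bounded}
If $\Psi:\SH_\Gamma\to\M(\R^d)$ is continuous and $B$ is a ball, then $|\Psi(u)|(B)$ is bounded on every relatively compact subset of $\SH_\Gamma$.
\end{lemma}

We will apply this to convergent sequences and to families that are bounded in $C^1_{\mathrm{loc}}$.

\subsection{Null Lagrangians}
Set $\Min_d=\bigoplus_{j=0}^d\Min(d,j)$. For a polynomial $P$ on $\Sym_d$, we regard the derivative $P'(A)$ as a symmetric matrix and write $P'(A)[B]$ for its value in the direction $B$.

\begin{lemma}\label{lem:minors}
The following are equivalent for a polynomial $P$ on $\Sym_d$.
\begin{enumerate}
\item $P$ is affine on every line with direction $\xi\otimes\xi$, $\xi\in\R^d$.
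\item $P'(D^2u)$ is divergence free for every smooth $u$.
\item $P\in\Min_d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P_{ij,kl}$ denote the second derivatives of $P$. The tensor $P_{ij,kl}+P_{kj,il}+P_{lj,ik}$ is totally symmetric, so it vanishes if (1) holds. This gives $\sum_{i,k,l} P_{ij,kl}u_{ikl}=0$, which is (2). Condition (2) implies that $P(D^2u)$ is a null Lagrangian. By the theorem of Ball, Currie, and Olver \cite{BCO81}, null Lagrangians depending only on $D^2u$ are combinations of minors. The implication from (3) to (1) is clear.
\end{proof}

The next result follows by the argument of Trudinger and Wang \cite{TW97}.

\begin{proposition}\label{prop:extension}
If $P\in\Min(d,j)$ is nonnegative on $\Gamma$, then $u\mapsto P(D^2u)\,dx$ extends from smooth functions to a continuous local functional on $\SH_\Gamma$.
\end{proposition}
\begin{proof}
We may assume $j\ge1$. For $A\in\Gamma$, the function $s\mapsto P(A+s\xi\otimes\xi)$ is affine and nonnegative on $[0,\infty)$, so $P'(A)\geq0$. Hence $P_1(A)=P'(A)[I]$ is an element of $\Min(d,j-1)$ that is nonnegative on $\Gamma$, and $|P'(A)[B]|\le\|B\|P_1(A)$. For smooth $u,w$ and $\phi\in C_c^\infty(\R^d)$, Lemma~\ref{lem:minors} gives
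\[
\int\phi\,P'(D^2u)[D^2w]\,dx=\int w\,P'(D^2u)[D^2\phi]\,dx.
\]
Take $w=u$ and use induction on $j$. We find that the integral of $P(D^2u)$ over a ball is at most $C\|u\|^j$ for smooth $u\in\SH_\Gamma$, where $\|\cdot\|$ is the supremum norm on a larger ball. Applying the identity along the segment between two such functions $u,v$, with $w=u-v$, we obtain
\[
\Big|\int\phi\,\big(P(D^2u)-P(D^2v)\big)dx\Big|\le C(\phi)\,\|u-v\|\,(\|u\|+\|v\|)^{j-1}.
\]
These two estimates yield a continuous extension. It is local because it can be computed by mollification.
\end{proof}

\subsection{Bedford--Taylor products}
For continuous plurisubharmonic functions $u_1,\dots,u_k$, the product $dd^cu_1\wedge\dots\wedge dd^cu_k$ is a closed positive current. It is defined locally and is continuous under locally uniform convergence of the $u_i$; see \cite{BT76} and \cite[Chapter~III, \S3]{De}.

\begin{proposition}\label{prop:BT}
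The coefficients of the currents in Eq.~\eqref{eq:BT} are continuous local functionals on $\PSH(\C^n)$.
\end{proposition}
\begin{proof}
Put $S=(dd^cu)^k$. Working in a ball and adding a constant, we may assume $u>0$, so that $u^2$ is plurisubharmonic. The identities
\[
i\partial u\wedge\bar\partial u\wedge S=\tfrac12dd^c(u^2)\wedge S-u\,dd^cu\wedge S,\qquad\partial u\wedge S=\partial(uS),\qquad\bar\partial u\wedge S=\bar\partial(uS)
\]
define the currents and show that they are continuous as distributions. The first has locally bounded mass along convergent sequences. For smooth $u$, the Cauchy--Schwarz inequality bounds the local mass of the other two in terms of the masses of $S$ and $du\wedge d^cu\wedge S$. These bounds pass to the limit, so the convergence holds in the sense of measures.
\end{proof}

\section{The symbol of a local functional}\label{sec:symbol}

In this section, $\Psi$ is a continuous local functional on $\SH_\Gamma$. We set $q_A(x)=\frac12\langle Ax,x\rangle$.

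\subsection{Lifting to $1$-jets}
Let $\A(d)$ be the space of affine functions on $\R^d$ with its Lebesgue measure $d\ell$. Let $J=\R^d\times\R\times\R^d$ be the space of $1$-jets $(x,t,p)$, and write $j^1u(x)=(x,u(x),du(x))$. For smooth $u$, the map $(x,\ell)\mapsto j^1(u+\ell)(x)$ is a diffeomorphism $\R^d\times\A(d)\to J$ that preserves the Lebesgue measure. For smooth $u\in\SH_\Gamma$ we define a Radon measure $\hPsi(u)$ on $J$ by
\[
\int_J\Theta\,d\hPsi(u)=\int_{\A(d)}\Psi\big(u+\ell;\Theta\circ j^1(u+\ell)\big)\,d\ell,\qquad\Theta\in C_c(J).
\]
Only a compact set of functions $\ell$ contributes to this integral. The measure $\hPsi(u)$ has the following properties.
\begin{enumerate}
\item[(H1)] If $u-v$ is affine on an open set $O$, then $\hPsi(u)=\hPsi(v)$ on $O\times\R\times\R^d$.
\item[(H2)] If $u$ ranges over a set that is bounded in $C^1_{\mathrm{loc}}$, then $|\hPsi(u)|$ is uniformly bounded on each compact set. If $u_j\to u$ in $C^1_{\mathrm{loc}}$, then $\hPsi(u_j)\to\hPsi(u)$ in the weak* topology.
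\item[(H3)] The measure $\hPsi(u)$ determines $\Psi(u)$.
\end{enumerate}
Indeed, (H1) follows from locality and the translation invariance of $d\ell$. Property (H2) follows from Lemma~\ref{lem:bounded} and dominated convergence. Finally, $\hPsi(u)$ determines the measure $\Psi(u+\ell)\,d\ell$ on $\R^d\times\A(d)$, and $\Psi(u+\ell)$ is continuous in $\ell$. This gives (H3).

\begin{definition}\label{def:symbol}
Let $f(A)=\sum_iP_i(A)\mu_i$, where $(P_i)$ is a basis of $\Min_d$ and the $\mu_i$ are Radon measures on $J$. We call $f$ the \emph{symbol} of $\Psi$ if
\begin{equation}\label{eq:symbol}
\hPsi(u)=\sum_iP_i(D^2u(x))\,\mu_i\qquad\text{for all smooth }u\in\SH_\Gamma.
\end{equation}
\end{definition}

We identify measures on $J$ with generalized functions by means of the Lebesgue measure, and write $f(x,t,p,A)$. If the $\mu_i$ are continuous functions, the argument for (H3) shows that Eq.~\eqref{eq:symbol} is equivalent to
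\[
\Psi(u)=f(x,u,du,D^2u)\,dx\qquad\text{for all smooth }u\in\SH_\Gamma.
\]
Eq.~\eqref{eq:main} means that its right hand side, read as a function of $(z,u,du,D^2u)$, is the symbol of $\Psi$.

\begin{theorem}\label{thm:symbol}
Every continuous local functional on $\SH_\Gamma$ has a unique symbol and is determined by it.
\end{theorem}

\subsection{A dominating measure}
The proof of Theorem~\ref{thm:symbol} uses piecewise quadratic approximations. The following lemma controls the layers between the pieces.

\begin{lemma}\label{lem:domination}
Let $B\subset\R^d$ be a ball centered at the origin, and let $K\subset\R\times\R^d$ and $\mathcal K\subset\Gamma$ be compact. There is a finite positive measure $\lambda$ on $B$ such that
\[
|\hPsi(u)|(E\times K)\le\lambda(E)
\]
for all Borel sets $E\subset B$ and all smooth $u\in\SH_\Gamma$ with $D^2u\in\mathcal K$ on $2B$.
\end{lemma}
\begin{proof}
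Put $\nu_u(E)=|\hPsi(u)|((E\cap B)\times K)$, and let $\lambda$ be the least upper bound of these measures. We have to bound the mass of $\nu_{u_1}\vee\dots\vee\nu_{u_m}$ independently of the finite family $u_1,\dots,u_m$. This mass is the limit as $r\to0$ of
\[
\sum_Q\max_i\nu_{u_i}(Q),
\]
where $Q$ runs through the half-open dyadic cubes of side $r$ that meet $B$. Put $\varrho=\sqrt d\,r$. We can split these cubes into a number of classes depending only on $d$, such that within each class the balls $B(c_Q,3\varrho)$ around the centers are disjoint. For small $r$ they lie in $2B$. It suffices to bound the sum over one class.

Fix a smooth convex function $b$ with $b=0$ on $B(0,1)$ and $b(x)=|x|^2-2$ for $|x|\ge2$. Fix also $\psi\in C_c^\infty(B(0,3))$ with $\psi=1$ on $B(0,2)$. For a cube $Q$ with center $c$, choose $u_i$ realizing the maximum, and let $v$ be $u_i$ minus its tangent plane at $c$. For a constant $L>0$ set
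\[
V_Q(x)=\psi\Big(\frac{x-c}\varrho\Big)v(x)+L\varrho^2\,b\Big(\frac{x-c}\varrho\Big),\qquad W_Q(x)=V_Q(x)-L(|x-c|^2-2\varrho^2).
\]
The Hessian of the first summand of $V_Q$ is bounded in terms of $\mathcal K$ and $d$ alone. We can therefore choose $L=L(\mathcal K,d)$ such that $D^2V_Q$ is positive definite outside $B(c,2\varrho)$. Inside this ball, $D^2V_Q\ge D^2u_i$. Thus $D^2V_Q\in\Gamma$ everywhere. Moreover, $W_Q$ is supported in $B(c,3\varrho)$ and $\|W_Q\|_{C^1}\le C\varrho$.

It follows that $U=L|x|^2+\sum_QW_Q$, with the sum taken over one class, belongs to a $C^1_{\mathrm{loc}}$-bounded subset of $\SH_\Gamma$ that does not depend on $r$ or on the $u_i$. Near each cube $Q$, the function $U$ differs from the chosen $u_i$ by an affine function. By (H1), the sum over the class is at most $\nu_U(B)$, which is uniformly bounded by (H2).
\end{proof}

\subsection{Existence of the symbol}
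\begin{lemma}\label{lem:polynomial}
There exists $f=\sum_iP_i\mu_i\in\Min_d\otimes\M(J)$ with $\hPsi(q_A)=f(A)$ for all $A\in\overline\Gamma$.
\end{lemma}
\begin{proof}
Fix $\Theta\in C_c(J)$, supported in $B\times K$, and put $m(A)=\int\Theta\,d\hPsi(q_A)$. By (H2), $m$ is continuous on $\overline\Gamma$. Let $A_\pm\in\Gamma$ satisfy $A_+-A_-=\xi\otimes\xi$, and let $A=\theta A_++(1-\theta)A_-$ with $0<\theta<1$.

Given a small $\delta>0$, choose a smooth $1$-periodic function $\varphi$ with $-\theta\le\varphi''\le1-\theta$ such that, in each period, $\varphi''=1-\theta$ on an open interval of length $\theta-\delta$ and $\varphi''=-\theta$ on an open interval of length $1-\theta-\delta$. Set
\[
u_{\epsilon,s}(x)=q_A(x)+\epsilon^2\varphi\big(\langle\xi,x\rangle/\epsilon+s\big),\qquad s\in[0,1].
\]
The Hessian of $u_{\epsilon,s}$ lies in the segment $\mathcal K=[A_-,A_+]$. It equals $A_\pm$ on two families of open slabs, and on these $\hPsi(u_{\epsilon,s})=\hPsi(q_{A_\pm})$ by (H1). A given point $x$ lies in the two families for sets of parameters $s$ of measure $\theta-\delta$ and $1-\theta-\delta$. Fubini's theorem and Lemma~\ref{lem:domination} give
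\[
\Big|\int_0^1\!\!\int\Theta\,d\hPsi(u_{\epsilon,s})\,ds-(\theta-\delta)m(A_+)-(1-\theta-\delta)m(A_-)\Big|\le2\delta\|\Theta\|_\infty\lambda(B).
\]
Letting $\epsilon\to0$ and then $\delta\to0$, we obtain $m(A)=\theta m(A_+)+(1-\theta)m(A_-)$.

The space $\Sym_d$ has a basis of matrices $\xi\otimes\xi$. In the corresponding coordinates, $m$ is separately affine, so it is locally a polynomial. As $\Gamma$ is connected, $m$ is a single polynomial, and it lies in $\Min_d$ by Lemma~\ref{lem:minors}. Its coefficients are fixed linear combinations of finitely many values $m(A)$. As functions of $\Theta$ they are therefore Radon measures.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symbol}]
Uniqueness follows by evaluating Eq.~\eqref{eq:symbol} at the functions $q_A$. The symbol determines $\Psi$ by (H3) and the density of smooth functions. We show that $f$ from Lemma~\ref{lem:polynomial} satisfies Eq.~\eqref{eq:symbol}. Adding $\epsilon|x|^2$ and using (H2), we may assume that $D^2u\in\Gamma$ everywhere.

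Let $\Theta$ be supported in $B\times K$, and let $\mathcal K\subset\Gamma$ be a compact neighborhood of $D^2u(2\overline B)$. Take $\lambda$ from Lemma~\ref{lem:domination}, enlarged so that it also dominates $E\mapsto\sum_i|\mu_i|(E\times K)$.

Fix $\delta>0$ and consider a cubical grid of mesh $r$. The \emph{core} of a cube is the open concentric cube of side $(1-\delta)r$. By averaging over translations of the grid, we may assume that the complement of the cores has $\lambda$-measure at most $d\delta\lambda(B)$. For each cube $Q$ meeting $B$, let $q_Q$ be the second order Taylor polynomial of $u$ at its center $c_Q$. Let $\psi_Q$ be a cut-off function supported in $Q$ and equal to $1$ on the core, obtained by rescaling a fixed function. Then
\[
U=u+\sum_Q\psi_Q\,(q_Q-u)
\]
satisfies $\|U-u\|_{C^2}\le C(\delta,u)\,r$. For small $r$ we thus have $U\in\SH_\Gamma$ and $D^2U\in\mathcal K$ on $2B$. Over the core of $Q$ we have $\hPsi(U)=f(D^2u(c_Q))$ by (H1). Consequently,
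\[
\Big|\int\Theta\,d\hPsi(U)-\sum_i\int\Theta\,P_i(D^2u(x))\,d\mu_i\Big|\le C\delta+o(1)\qquad\text{as }r\to0,
\]
with $C$ independent of $\delta$. Since $\hPsi(U)\to\hPsi(u)$ by (H2), the claim follows on letting $\delta\to0$.
\end{proof}

\subsection{Invariance and regularization}\label{sec:regularization}
For $a\in\R^d$ and $\ell\in\A(d)$, define $\Psi^{a,\ell}(u;\phi)=\Psi(u(\cdot-a)+\ell;\phi(\cdot-a))$. A change of variables shows that this functional has the symbol
\begin{equation}\label{eq:action}
f^{a,\ell}(x,t,p,A)=f(x+a,\,t+\ell(x+a),\,p+d\ell,\,A).
\end{equation}
Linear changes of coordinates likewise act on symbols as they do on densities. By uniqueness, every invariance of $\Psi$ is inherited by $f$. In particular, if $\Psi$ is invariant under translations and under the addition of affine functions, then
\begin{equation}\label{eq:constant}
\Psi(u)=P(D^2u)\,dx\qquad\text{for smooth }u\in\SH_\Gamma,\text{ with some }P\in\Min_d.
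\end{equation}

For $\eta\in C_c^\infty(\R^d\times\A(d))$ put $\Psi_\eta=\int\Psi^{a,\ell}\,\eta(a,\ell)\,da\,d\ell$. This is a continuous local functional, by Lemma~\ref{lem:bounded} and dominated convergence, and its symbol is $f_\eta=\int f^{a,\ell}\eta(a,\ell)\,da\,d\ell$. For fixed $(x,t,p)$, the map sending $(a,\ell)$ to the first three arguments in Eq.~\eqref{eq:action} is a diffeomorphism onto $J$ that depends smoothly on $(x,t,p)$. Hence $f_\eta$ is a smooth function. If $\eta$ runs through an approximate identity, then $f_\eta\to f$ in the sense of distributions.

\section{Rigidity for plurisubharmonic functions}\label{sec:rigidity}

We now take $\SH_\Gamma=\PSH(\C^n)$. The gradient of $u$ is encoded by $p=(u_{z_j})\in\C^n$. Its Hessian is encoded by the Hermitian matrix $H=(u_{z_j\bar z_k})$ and the complex symmetric matrix $S=(u_{z_jz_k})$.

Until Section~\ref{sec:proofA} we assume that the symbol $f(z,t,p,H,S)$ is smooth. Then $\Psi(u)$ has the density $f$, evaluated at the $2$-jet of $u$, for every smooth $u\in\PSH(\C^n)$.

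\subsection{Test functions}
Fix a real polynomial $q$ of degree two whose Hessian $(H,S)$ satisfies $H>0$. Fix also $\xi\in\C^n\setminus\{0\}$, and put $\zeta=\sum_j\xi_jz_j$. Adding a real function $w(\zeta)$ to $q$ changes $(p,H,S)$ by
\[
\big(w_\zeta\,\xi,\ \ w_{\zeta\bar\zeta}\,\xi\bar\xi^T,\ \ w_{\zeta\zeta}\,\xi\xi^T\big).
\]

Let $\rho$ be a smooth radial probability density on $\C$ that is positive precisely on the open unit disc. Set $\rho_r=r^{-2}\rho(\cdot/r)$ and $M(\tau)=\int_{|y|<\tau}\rho$. Choose $\kappa>0$ with $H-4\kappa\|\rho\|_\infty\,\xi\bar\xi^T>0$. For $0<r<\epsilon/4$, let $w=w_{\epsilon,r}$ be the smooth function on $\C$ that is periodic under $\epsilon\mathbb Z[i]$ and is given as follows on the cell centered at $0$. It is radial on $\{|\zeta|\le\epsilon/2\}$, vanishes on the rest of the cell, and satisfies
\begin{equation}\label{eq:w}
w_{\zeta\bar\zeta}=\kappa\epsilon^2(\rho_r-\rho_{\epsilon/2}),\qquad w_\zeta=\frac{\kappa\epsilon^2}{\pi\zeta}\Big(M(|\zeta|/r)-M(2|\zeta|/\epsilon)\Big).
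\end{equation}
By the choice of $\kappa$, the function $u_{\epsilon,r}=q+w_{\epsilon,r}(\zeta)$ is plurisubharmonic. Moreover,
\begin{equation}\label{eq:small}
\|w_{\epsilon,r}\|_\infty\le C\epsilon^2\log(\epsilon/r).
\end{equation}
We will use these functions in two regimes, $r\sim\epsilon$ and $r\sim\epsilon^2$.

\subsection{The pluriharmonic part of the Hessian}
\begin{proposition}\label{prop:S}
The symbol does not depend on $S$, and $h\mapsto f(z,t,p,H+h\xi\bar\xi^T)$ is affine for every $\xi$.
\end{proposition}
\begin{proof}
The pairs $(h\xi\bar\xi^T,s\xi\xi^T)$ with $h\in\R$, $s\in\C$ are the Hessians of the quadratic forms in the two real variables $\Re\zeta$ and $\operatorname{Im}\zeta$. The determinant of such a form is proportional to $h^2-|s|^2$. Since $f$ is a combination of minors, we have
\begin{equation}\label{eq:restricted}
f\big(j^1q(z),H+h\xi\bar\xi^T,S+s\xi\xi^T\big)=c_0+c_1h+c_2s+c_3\bar s+c_4(h^2-|s|^2),
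\end{equation}
where the $c_i$ are continuous functions of $z$.

For $0<\theta<1/4$, let $I_\theta(z)$ be the mean over one cell of the absolute value of Eq.~\eqref{eq:restricted}, evaluated at $h=W_{\zeta\bar\zeta}$ and $s=W_{\zeta\zeta}$ for $W=w_{1,\theta}$. As $w_{\epsilon,\theta\epsilon}=\epsilon^2W(\cdot/\epsilon)$, we have $u_{\epsilon,\theta\epsilon}\to q$ in $C^1$ for $\epsilon\to0$. For every ball $B$, it follows that
\[
\lim_{\epsilon\to0}|\Psi(u_{\epsilon,\theta\epsilon})|(B)=\int_BI_\theta(z)\,dz.
\]
Let $\theta_j\to0$. If $\epsilon_j$ tends to zero fast enough, then $u_{\epsilon_j,\theta_j\epsilon_j}\to q$ uniformly, and its total variation on $B$ is within $1$ of $\int_BI_{\theta_j}$. By Lemma~\ref{lem:bounded}, the integrals $\int_BI_{\theta_j}$ are bounded.

On the annulus $\theta<|\zeta|<1/4$, Eq.~\eqref{eq:w} shows that $h=O(1)$ and $s=-\kappa/(\pi\zeta^2)+O(1)$, uniformly in $\theta$. Hence $I_\theta(z)\to\infty$ at every $z$ with $(c_2,c_3,c_4)\ne0$: at least like $\theta^{-2}$ if $c_4\neq0$, and like $\log(1/\theta)$ otherwise. The set of these points is open, so Fatou's lemma shows that it is empty.

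Since $q$ and $\xi$ are arbitrary and the matrices $\xi\xi^T$ span the complex symmetric matrices, both assertions hold for $H>0$. They extend to all $H$ because $f$ is a polynomial in the Hessian.
\end{proof}

\subsection{A Liouville theorem for the coefficients}
Let $D_\xi f$ be the derivative of $f$ with respect to $H$ in the direction $\xi\bar\xi^T$.

\begin{proposition}\label{prop:Liouville}
The function $s\mapsto D_\xi f(z,t,p+s\xi,H)$ is constant on $\C$.
\end{proposition}
\begin{proof}
We may assume $H>0$. Write $G(z,t,p)=D_\xi f(z,t,p,H)$ and
\[
G_z(s)=G\big(z,q(z),\partial q(z)+s\xi\big).
\]
Fix $R>0$, and put $r=\kappa\epsilon^2/(\pi R)$ and $u_\epsilon=u_{\epsilon,r}$. By Eq.~\eqref{eq:small}, $u_\epsilon\to q$ uniformly as $\epsilon\to0$. Let $v(y)=M(|y|)/y$, which is bounded and does not vanish for $y\neq0$. On the cell centered at $0$, Eq.~\eqref{eq:w} gives
\[
w_\zeta=R\,v(\zeta/r)+O(\epsilon).
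\]
Thus $w_\zeta$ is bounded independently of $\epsilon$ and tends to zero in measure. By Proposition~\ref{prop:S}, the density of $\Psi(u_\epsilon)$ is
\begin{equation}\label{eq:three}
f(j^1u_\epsilon,H)-\kappa\epsilon^2\rho_{\epsilon/2}(\zeta)\,G(j^1u_\epsilon)+\kappa\epsilon^2\rho_r(\zeta)\,G(j^1u_\epsilon),
\end{equation}
where $\rho_{\epsilon/2}$ and $\rho_r$ are extended periodically.

Both $\epsilon^2\rho_{\epsilon/2}$ and $\epsilon^2\rho_r$ have mean $1$, and the former is uniformly bounded. The jets $j^1u_\epsilon$ stay in a compact set when $z$ does. Therefore the three terms in Eq.~\eqref{eq:three} converge weakly to
\[
f(j^1q,H),\qquad-\kappa\,G_z(0),\qquad\kappa\int G_z(Rv(y))\rho(y)\,dy.
\]
Since $\Psi(u_\epsilon)\to\Psi(q)=f(j^1q,H)\,dz$, we conclude that
\begin{equation}\label{eq:mean}
\int G_z(Rv(y))\rho(y)\,dy=G_z(0)\qquad\text{for all }z\in\C^n,\ R>0.
\end{equation}
The distribution of $v$ under $\rho$ is rotation invariant. Expanding Eq.~\eqref{eq:mean} to second order at $R=0$ gives $\Delta G_z(0)=0$. As the affine part of $q$ is arbitrary, $G_z$ is harmonic on all of $\C$.

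Now consider total variations on a ball $B$. The $L^1(B)$-norms of the first two terms in Eq.~\eqref{eq:three} converge to limits that do not depend on $R$. The norm of the third term converges to
\[
E(R)=\kappa\int_B\int|G_z(Rv(y))|\,\rho(y)\,dy\,dz.
\]
Let $R_j\to\infty$ and choose $\epsilon_j$ so small that the corresponding functions converge uniformly to $q$ and the three norms are within $1$ of their limits. By Lemma~\ref{lem:bounded}, the sequence $E(R_j)$ is bounded.

If the harmonic function $G_z$ is not constant, then the means of $|G_z|$ over circles centered at $0$ increase to infinity with the radius. The inner integral in $E(R)$ then tends to infinity. The set of such points $z$ is open, so it is empty by Fatou's lemma.
\end{proof}

\subsection{The general representation}\label{sec:proofA}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\Psi$ be any continuous local functional on $\PSH(\C^n)$, with symbol $f$. Propositions~\ref{prop:S} and \ref{prop:Liouville} apply to the regularizations $f_\eta$ of Section~\ref{sec:regularization}. Their conclusions are linear differential equations, so they hold for $f$ in the sense of distributions. Thus $f$ does not depend on $S$, and for all $\xi\in\C^n$,
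\[
D_\xi^2f=0,\qquad\Big(\sum_i\xi_i\partial_{p_i}\Big)D_\xi f=0,\qquad\Big(\sum_i\bar\xi_i\partial_{\bar p_i}\Big)D_\xi f=0.
\]
Regard $f$ as a polynomial in the $n^2$ entries $H_{j\bar k}$, and let $\partial_{j\bar k}$ be the corresponding derivatives. Then $D_\xi=\sum\xi_j\bar\xi_k\partial_{j\bar k}$. Comparing coefficients of the monomials in $\xi$ and $\bar\xi$, we obtain
\begin{equation}\label{eq:alternating}
\partial_{i\bar l}\partial_{j\bar k}f=-\partial_{j\bar l}\partial_{i\bar k}f,\qquad
\partial_{p_i}\partial_{j\bar k}f=-\partial_{p_j}\partial_{i\bar k}f,\qquad
\partial_{\bar p_l}\partial_{j\bar k}f=-\partial_{\bar p_k}\partial_{j\bar l}f.
\end{equation}

The tensor $\partial_{p_m}\partial_{p_i}\partial_{j\bar k}f$ is symmetric in $(m,i)$ and antisymmetric in $(i,j)$, so it vanishes. The same holds with $\bar p$ in place of $p$. Put $F=f|_{H=0}$. It follows that $f-F$ is a polynomial in $(p,\bar p,H)$, of degree at most one in each of $p$ and $\bar p$, whose coefficients are distributions in $(z,t)$. Integrating against suitable test functions of $p$ shows that these coefficients are Radon measures.

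Consider the component of $f-F$ of degree $(a,b,k)$ in $(p,\bar p,H)$, where $k\ge1$. Its tensor of coefficients has $k+a$ unbarred and $k+b$ barred indices. By Eq.~\eqref{eq:alternating}, it is alternating in each of these two groups. The component is therefore a linear functional of the form
\[
\Big(\sum p_j\,dz_j\Big)^a\wedge\Big(\sum\bar p_j\,d\bar z_j\Big)^b\wedge\Big(i\sum H_{j\bar l}\,dz_j\wedge d\bar z_l\Big)^k.
\]
These forms span the space of $(k+a,k+b)$-forms, so the functional is given by the wedge product with a unique form $T^{ab}_k$ of complementary bidegree. This proves Eq.~\eqref{eq:main}. The uniqueness assertions follow from Theorem~\ref{thm:symbol}.

For the converse, let $u_j\to u$ in $\PSH(\C^n)$. Then $T^{ab}_k(z,u_j)\to T^{ab}_k(z,u)$ locally uniformly, so Proposition~\ref{prop:BT} takes care of the sum in Eq.~\eqref{eq:main}. The functions $u_j$ are subharmonic, and the measures $\Delta u_j$ have locally bounded mass. Integration by parts therefore gives $du_j\to du$ in $L^2_{\mathrm{loc}}$. By the growth condition, $F(z,u_j,du_j)\to F(z,u,du)$ in $L^1_{\mathrm{loc}}$.
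\end{proof}

Recall that $u\in\PSH(\C^n)$ is maximal if and only if $(dd^cu)^n=0$, see \cite{BT76}.

\begin{corollary}\label{cor:maximal}
If a continuous local functional on $\PSH(\C^n)$ vanishes on all maximal functions, then it is of the form $g(z,u)(dd^cu)^n$ in the sense of Theorem~\ref{thm:A}.
\end{corollary}
\begin{proof}
The symbol vanishes at all singular $H\ge0$. Let $H>0$ and $\xi\neq0$. On the line $H+\R\xi\bar\xi^T$, both $f$ and $\det$ are affine, and both vanish at the point where the line leaves the positive definite cone. Hence $f/\det$ is constant on the positive definite part of each such line, and so on the whole cone. Thus only the term $T^{00}_n$ survives in Eq.~\eqref{eq:main}.
\end{proof}

\section{Classification results}\label{sec:classification}

\subsection{Translation invariant functionals}
In this subsection, $p$ denotes the real gradient.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
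By Section~\ref{sec:regularization}, the symbol does not depend on $(z,t)$, so the forms $T^{ab}_k$ are constant. For an affine function $\ell$, the measure $\Psi(\ell)$ is translation invariant and depends only on $d\ell$. Hence $\Psi(\ell)=F_0(d\ell)\,dz$ for a continuous function $F_0$. Evaluating Eq.~\eqref{eq:symbol} at $u=0$ gives $F=F_0$.

To bound $F$, define a continuous subharmonic function on $\C$ by
\[
v(y)=\max\big(\log|y|,\tfrac14\Re y-1\big)\quad\text{for }|y|\le2,\qquad v(y)=\log|y|\quad\text{for }|y|\ge2.
\]
It is affine near $0$. Given $p$ with $|p|$ large, let $\zeta$ be the complex linear form for which $\Re\zeta$ has gradient $p/|p|$. For $1/\log|p|\le\delta\le1$ put
\[
\alpha=\frac\delta{\log|p|},\qquad r=\frac\alpha{4|p|},\qquad u=\alpha\big(v(\zeta/r)+\log r\big).
\]
Then $u\in\PSH(\C^n)$, and $|u|\le C\delta$ on any fixed ball. On a tube $\{|\zeta|<cr\}$, the function $u$ is affine with gradient $p$. By locality, the unit ball $B$ satisfies
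\[
|\Psi(u)|(B)\ge c'r^2|F(p)|=\frac{c'\delta^2}{16}\cdot\frac{|F(p)|}{|p|^2\log^2|p|}.
\]
If the last quotient tended to infinity along a sequence with $|p_j|\to\infty$, we could let $\delta_j\to0$ so slowly that the right hand side is unbounded. This would contradict Lemma~\ref{lem:bounded}.

If $\Psi$ is polynomial, then so is $F$, and its degree is at most two by the growth bound. Conversely, by Theorem~\ref{thm:A}, every such $F$ together with any constant forms $T^{ab}_k$ defines a polynomial local functional. Finally, the $\mathrm U(n)$-invariant constant forms are spanned by the powers of $\beta$, and the invariant polynomials of degree at most two are spanned by $1$ and $|p|^2$. This gives the stated basis.
\end{proof}

\subsection{Affine invariant functionals}
\begin{proof}[Proof of Theorem~\ref{thm:C}]
Set $\Psi_\chi(u)=dd^c(\chi\circ u)\wedge(dd^cu)^{n-1}$. On a bounded interval, $\chi$ is a linear combination of convex increasing functions, and composition with these preserves plurisubharmonicity. Hence $\Psi_\chi$ is a continuous local functional. Both terms in Eq.~\eqref{eq:natural} are invariant under biholomorphisms.

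The symbol of $\Psi_\chi$ is given by
\begin{equation}\label{eq:chi}
\chi'(u)(dd^cu)^n+\chi''(u)\,du\wedge d^cu\wedge(dd^cu)^{n-1}.
\end{equation}
This is clear for smooth $\chi$. It follows in general because averaging $\Psi_\chi(u+s)$ over $s\in\R$ mollifies both $\chi$ and the symbol in the variable $t$.

Now let $\Psi$ be invariant under the complex affine group. Its symbol does not depend on $z$. By uniqueness, each term in Eq.~\eqref{eq:main} is invariant separately. Under $z\mapsto\lambda z$, the term with indices $(a,b,k)$ transforms by the factor $\lambda^{k+a}\bar\lambda^{k+b}$, while the volume form transforms by $|\lambda|^{2n}$. Only the terms with $k+a=k+b=n$ can therefore occur. Similarly,
\[
F(t,\gamma^Tp)=|\det\gamma|^2F(t,p)\qquad\text{for all }\gamma\in\mathrm{GL}(n,\C).
\]
For $n\ge2$, the group $\mathrm{SL}(n,\C)$ is transitive on $\{p\neq0\}$. Hence $F$ is independent of $p$ there, and it vanishes there by homogeneity. For $n=1$ we find that $F/|p|^2$ is independent of $p$ on $\{p\ne0\}$. A nonzero measure carried by $\{p=0\}$ is homogeneous of degree $-2n$ in $p$, and so it cannot occur.

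In all cases, the symbol is thus given by
\begin{equation}\label{eq:gh}
g_0(u)(dd^cu)^n+h(u)\,du\wedge d^cu\wedge(dd^cu)^{n-1}
\end{equation}
for Radon measures $g_0$ and $h$ on $\R$. Choose $\chi$ with $\chi''=h$. This is a linear combination of convex functions. By Eq.~\eqref{eq:chi}, the symbol of $\Phi=\Psi-\Psi_\chi$ is $g(u)(dd^cu)^n$ for the Radon measure $g=g_0-\chi'$.

It remains to show that $g$ is a continuous function. For $\eta\in C_c^\infty(\R)$ put $g_\eta(t)=\int g(t+s)\eta(s)\,ds$. Then
\[
\int\Phi(u+s)\,\eta(s)\,ds=g_\eta(u)(dd^cu)^n
\]
for smooth $u$, and by continuity for all $u\in\PSH(\C^n)$. Take $u_t=t+\max(\log|z|,0)$. The measure $(dd^cu_t)^n$ has mass $c_n>0$ and is carried by the unit sphere, where $u_t=t$. If $\phi\in C_c(\C^n)$ equals $1$ on the closed unit ball, we obtain
\[
\int\Phi(u_{t+s};\phi)\,\eta(s)\,ds=c_n\,g_\eta(t).
\]
Hence $g$ is the continuous function $t\mapsto\Phi(u_t;\phi)/c_n$. By Theorem~\ref{thm:symbol}, $\Phi(u)=g(u)(dd^cu)^n$ for all $u$, which proves Eq.~\eqref{eq:natural}.

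If $\Psi$ is also invariant under the addition of affine functions, then its symbol does not depend on $(t,p)$. In Eq.~\eqref{eq:gh} this means that $h=0$ and that $g_0$ is constant. The converse is clear.
\end{proof}

\subsection{Hessian measures}
A function on $\Gamma$ is \emph{rank-one concave} if it is concave on every segment in $\Gamma$ with direction $\xi\otimes\xi$.

\begin{lemma}\label{lem:majorant}
Let $P\in\Min(d,j)$, and suppose that $u\mapsto P(D^2u)\,dx$ extends to a continuous local functional on $\SH_\Gamma$. Then there is a rank-one concave function $Q:\Gamma\to[0,\infty)$, homogeneous of degree $j$, with $|P|\le Q$.
\end{lemma}
\begin{proof}
Let $O=(0,1)^d$ and set
\[
Q(A)=\sup\Big\{\int_O|P(A+D^2W)|\,dx:\ W\in C_c^\infty(O),\ A+D^2W\in\Gamma\Big\}.
\]
Clearly $Q\geq|P|$, and $Q$ is homogeneous of degree $j$. Extend a competitor $W$ periodically. The integral above is then the total variation on $O$ of the measure attached to $q_A+m^{-2}W(m\,\cdot)$, for any $m\in\mathbb N$. These functions converge uniformly to $q_A$ as $m\to\infty$. Lemma~\ref{lem:bounded} and a diagonal argument show that $Q(A)<\infty$.

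Let $A$, $A_\pm$, $\theta$, and $\varphi$ be as in the proof of Lemma~\ref{lem:polynomial}. Let $\psi\in C_c^\infty(O)$ take values in $[0,1]$ and be equal to $1$ on an open set of almost full measure. For small $\epsilon$, the function $W=\epsilon^2\psi\,\varphi(\langle\xi,\cdot\rangle/\epsilon)$ is a competitor for $Q(A)$, because $A+D^2W$ is within $O(\epsilon)$ of $[A_-,A_+]$. Moreover, $A+D^2W=A_\pm$ on open sets whose measures are as close as we wish to $\theta$ and $1-\theta$. Fill these sets, up to a small measure, with finitely many disjoint cubes. On each cube, add to $W$ a rescaled competitor that is almost optimal for $Q(A_\pm)$. This shows $Q(A)\ge\theta Q(A_+)+(1-\theta)Q(A_-)$.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $N\in\Min(d,k)$ be a G{\aa}rding--Dirichlet polynomial with cone $\Gamma$. Let $Q:\Gamma\to[0,\infty)$ be rank-one concave and homogeneous of degree $j\ge k$. Then $Q$ is a constant multiple of $N$ if $j=k$, and $Q=0$ if $j>k$.
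\end{lemma}
\begin{proof}
Consider a line $A+s\,\xi\otimes\xi$ with $A\in\Gamma$. On it, $N$ is affine, and it is positive for $s\geq0$. If $N$ is constant on the line, then the whole line lies in $\Gamma$, and the nonnegative concave function $Q$ is constant on it. Otherwise the line meets $\Gamma$ in a half-line $\{s>s_0\}$, on which $N$ is a positive multiple of $s-s_0$. Since $Q$ is nonnegative and concave, $Q/(s-s_0)$ is nonincreasing. Thus $Q/N$ does not increase when we add a positive semidefinite matrix.

Put $c=Q(I)/N(I)$. For $A\in\Gamma$ and all large $s$ we have $A\le sI$, and hence
\[
Q(A)/N(A)\ge s^{j-k}c.
\]
If $j>k$, this forces $c=0$. In both cases, $Q-cN$ is nonnegative and rank-one concave, and it vanishes on the positive multiples of $I$. A nonnegative concave function on $[0,\infty)$ is nondecreasing. Therefore $0\le(Q-cN)(A)\le(Q-cN)(sI)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
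If $N$ is a combination of minors, the extension exists by Proposition~\ref{prop:extension}. Conversely, an extension is invariant under translations and under the addition of affine functions, so $N\in\Min_d$ by Eq.~\eqref{eq:constant}. This proves (1).

For (2), let $P=\sum_jP_j$ be the polynomial from Eq.~\eqref{eq:constant}, with $P_j\in\Min(d,j)$. For smooth $u$, the measure $P_j(D^2u)\,dx$ is a fixed linear combination of $\Psi(0),\Psi(u),\dots,\Psi(d\cdot u)$. It therefore extends to a continuous local functional $\Psi_j$, which is homogeneous of degree $j$. By Lemmas~\ref{lem:majorant} and \ref{lem:unique}, we have $P_j=0$ for $j>k$, and $|P_k|\le CN$ on $\Gamma$. Applying Lemma~\ref{lem:unique} to $\Re P_k+CN$ and $\operatorname{Im}P_k+CN$ shows that $P_k$ is a multiple of $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
By Theorem~\ref{thm:D} and Eq.~\eqref{eq:constant}, it only remains to show that every $j$-minor $P$ with $1\le j<k$ defines a continuous local functional on $\SH_{\Gamma_k}$.

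Let $A\in\Gamma_k$ have eigenvalues $\lambda_1\ge\dots\ge\lambda_d$. We use the standard fact that deleting one entry of a vector in $\Gamma_k$ gives a vector in the cone $\Gamma_{k-1}$ of $\R^{d-1}$. In the identity
\[
\sigma_j(\lambda_1,\dots,\lambda_d)=\sigma_j(\lambda_2,\dots,\lambda_d)+\lambda_1\sigma_{j-1}(\lambda_2,\dots,\lambda_d),
\]
the first term on the right is thus positive. By induction, $\sigma_j(A)\ge\lambda_1\cdots\lambda_j$.

For $i\le j$, the vector $(\lambda_i,\dots,\lambda_d)$ lies in $\Gamma_2$. Its Euclidean norm is therefore smaller than the sum of its entries, which gives $|\lambda_l|\le d\lambda_i$ for $l\ge i$. Hence any product of $j$ eigenvalues with distinct indices has absolute value at most $d^j\sigma_j(A)$. This bounds the operator norm of the $j$th exterior power of $A$, and so $|P|\le d^j\sigma_j$ on $\Gamma_k$. The claim follows from Proposition~\ref{prop:extension}, applied to $\sigma_j$ and to $P+d^j\sigma_j$.
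\end{proof}

\end{document}
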